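# Capacity of Diamond Networks with an Orthogonal Broadcast Channel and Many Relays

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source is connected by bit-pipes of capacities $C_1,\dots,C_N$ to $N$ relays that share a multiple access channel (MAC) to one sink. For the Gaussian MAC with powers $P_1,\dots,P_N$, the capacity is shown to be at most the positive root $R_\circ$ of

$$2\sinh R=\sum_{i=1}^N\sqrt{P_i\left(1-e^{-2\min(C_i,R)}\right)} .$$

This rate is the capacity whenever an exact cover condition holds. For large networks with comparable, but unequal, powers and links, it is the capacity up to $O(((1+R_\circ)/N)^{2/3})$, uniformly in the signal-to-noise ratio. For symmetric networks, the link capacity needed for any given rate is found to within $1/(4N-2)$ nats, and it is found exactly at $N-2$ points of the open regime below full cooperation. The scheme shares Marton-coded layers among overlapping sets of relays, and the converse uses an innovations process. For the binary adder MAC and its $q$-ary generalization, the capacity is determined for every $N$ and every common link capacity.

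## I. Introduction

In a diamond network [1], a source reaches a sink only through parallel relays. If the first hop consists of independent bit-pipes, the network is also the downlink of a cloud radio access network with one user. Relays that hold the same bits can beamform over the MAC, but every such bit occupies several links. The question is how much cooperation a given set of links can support.

For two relays, Traskov and Kramer [2] correlated the relay signals by Marton's coding. Kang, Liu and Chong [3] and Saeedi Bidokhti and Kramer [4] added a common message and derived converses from Ozarow's auxiliary channel [5]. These papers give the Gaussian capacity in part of the parameter range, and [4] gives the capacity for the binary adder MAC.

Saeedi Bidokhti, Kramer and Shamai [6] treated symmetric Gaussian networks with $N$ relays and link capacity $C$. Their bounds meet for small $C$, on an interval $[C_L,C_U]$, and when each link can carry the whole message. Later work allows conferencing relays [7], [8] or an additional multi-antenna transmitter [9]. For general $N$ and unequal parameters, the approximations in [7], [10] have gaps that grow like $\log N$.

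Ozarow's method needs a noisy version of the output given which the relay signals are independent. For symmetric Gaussian networks, such a variable exists only up to $C_U$. To our knowledge, no capacity result has been published between $C_U$ and full cooperation. We enter this regime by imposing conditional independence on hidden layers instead of on the relay signals. Each layer is transmitted by a set of relays, and the sets overlap.

Section II gives the model, Section III the lower bound, and Section IV two upper bounds. The Gaussian MAC is studied in Section V. There we obtain exact capacities (Theorems 4–6) and a formula for the capacity of large networks whose error vanishes as $N$ grows (Corollary 1). Section VI gives the capacity for the $N$-relay binary adder MAC (Theorem 7).

## II. Preliminaries

### A. Notation

Logarithms are natural, and $[N]=\{1,\dots,N\}$. For a set $B$ we write $V_B=(V_j)_{j\in B}$ and $r(B)=\sum_{j\in B}r_j$. The total correlation $\Gamma(V_B)$ is the relative entropy between the law of $V_B$ and the product of its marginals. The binary divergence is $d(u\|w)=u\log\frac uw+(1-u)\log\frac{1-u}{1-w}$.

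### B. Model

There are $N\ge2$ relays, and $C_i>0$ for all $i$. The source maps a uniform message of $nR$ nats to indices $M_1,\dots,M_N$, where $M_i$ takes at most $e^{nC_i}$ values. Relay $i$ maps $M_i$ to a sequence $X_i^n$. The sink decodes from the output $Y^n$ of a memoryless MAC with input $X=(X_1,\dots,X_N)$. The capacity $C^\diamond$ is the supremum of the rates at which the error probability can tend to zero. We call every rate up to and including $C^\diamond$ achievable.

The MAC either has finite alphabets or is Gaussian. In the Gaussian case,

$$Y=S+Z,\qquad S=\sum_iX_i,\qquad Z\sim\mathcal N(0,1),$$

and $\mathbb E\|X_i^n\|^2\le nP_i$ with $P_i>0$. The codes constructed below meet the power constraints for every message.

## III. Lower bound

The source selects one codeword from each of $m$ layers. Relay $i$ is told the codewords of the layers in a set $J_i\subseteq[m]$.

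**Theorem 1.** *Let $V=(V_1,\dots,V_m)$ be random variables, let $X_i=x_i(V_{J_i})$, and let $Y$ be the MAC output. In the Gaussian case, assume $\mathbb EX_i^2\le P_i$. Suppose that*

$$D(B)=\Gamma(V_B)+I(V_B;Y)$$

*is finite for $B=[m]$. Then $I(V;Y)$ is achievable if there are $r_1,\dots,r_m$ such that*

$$r(B)\ge D(B)\ \text{ for all }B\subseteq[m],\qquad C_i\ge r(J_i)-\Gamma(V_{J_i})\ \text{ for all } i.\tag{1}$$

**Remark 1.** If the layers are independent given $Y$, one may take $r_j=I(V_j;Y)$. The link condition then becomes $C_i\ge I(V_{J_i};Y)$. If the layers are exchangeable jointly with $Y$, one may take $r_j=D([m])/m$. Indeed, $D(B)=\sum_{j\in B}h(V_j)-h(V_B|Y)$, and $h(V_B|Y)/|B|$ is non-increasing in $|B|$ by Han's inequality [11].

**Remark 2.** Describing several correlated codewords by their position in a list is due to Liu and Kang [12] and Wang, Wigger and Zaidi [7], who considered two relays. Conditionally independent layers appear in multiple description coding [13]. Our error analysis is a soft covering argument of the kind used in [14]. The new ingredient is the choice of layers in Section V.

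*Proof.* Fix $\delta>0$ and put $I=I(V;Y)$. Let $g_B$ be the density of the law of $V_B^n$ with respect to the product of the laws of its layers. Let $\lambda(v,y)$ be the density of the law of $(V^n,Y^n)$ with respect to $P_{V^n}\times P_{Y^n}$.

*Codebook construction.* For each $j$, draw $K_j=\lceil e^{n(r_j+2\delta)}\rceil$ independent sequences from $P_{V_j}^n$. An index tuple $a=(a_1,\dots,a_m)$ selects sequences $v(a)$. Give it the weight

$$\nu(a)=g_{[m]}(v(a))\Big/\prod_jK_j .$$

Assign to each of $\lceil e^{n(I-2\delta)}\rceil$ messages a tuple, drawn independently with probability proportional to $\nu$. Let $\mathcal L_i$ list the partial tuples $a_{J_i}$ for which $g_{J_i}\ge e^{n(\Gamma(V_{J_i})-\delta)}$.

*Encoding.* The source sends the position of $a_{J_i}$ in $\mathcal L_i$ to relay $i$, which applies $x_i$ symbol by symbol. Call $a$ *bad* if some $a_{J_i}$ is not listed or some relay signal has energy above $n(P_i+\delta)$. For a bad tuple, the source sends a reserved index and the relays transmit a fixed sequence (zero in the Gaussian case).

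*Decoding.* The sink looks for the unique message whose tuple satisfies $\lambda(v(a),y^n)\ge e^{n(I-\delta)}$.

*Error analysis.* Appendix A shows that the error probability vanishes and that link rates $C_i+O(\delta)$ suffice. Using the code during a fraction $1-O(\delta)$ of the time removes the excess link rate and power. Now let $\delta\to0$. ∎

## IV. Upper bounds

Let $U$ be obtained by passing $Y^n$ through any channel. Since

$$\sum_iH(M_i|U)\ge H(M_{[N]}|U)\ge I(M_{[N]};Y^n|U),$$

every code satisfies

$$n\sum_iC_i\ge\sum_iI(M_i;U)+I(X^n;Y^n)-I(X^n;U).\tag{2}$$

This is the form of Ozarow's argument that underlies [3], [4], [6]. For finite alphabets, we let the auxiliary channel depend on its own past outputs.

**Theorem 2.** *For a MAC with finite alphabets and every $\alpha\in[0,1]$,*

$$C^\diamond\le\alpha\sum_iC_i+\sup_{p(x)}\ \inf_{p(u|y)}\Big\{(1-\alpha)I(X;Y)+\alpha\Big[I(X;U)-\sum_iI(X_i;U)\Big]\Big\},\tag{3}$$

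*where $U$ has a finite alphabet and $X-Y-U$ is a Markov chain.*

**Remark 3.** The bounds in [4], [6] fix $p(u|y)$ and then maximize over a further conditioning variable. In (3) no maximization follows the choice of $p(u|y)$. The device is a version of the adaptive parallel channel of Hekstra and Willems [15].

*Proof.* For each $p(x)$, select a channel $p(u|y)$ that comes within $\epsilon$ of the infimum. Generate $U^n$ sequentially. Given $U^{\ell-1}=u^{\ell-1}$, pass $Y_\ell$ through the channel selected for the conditional law of the input tuple $X_{(\ell)}$ at time $\ell$. The MAC is memoryless, and $U^{\ell-1}$ is generated from $Y^{\ell-1}$ alone. Hence

$$\begin{aligned}
I(X^n;Y^n)&\le\textstyle\sum_\ell I(X_{(\ell)};Y_\ell|U^{\ell-1}),\\
I(X^n;U^n)&=\textstyle\sum_\ell I(X_{(\ell)};U_\ell|U^{\ell-1}),\\
I(M_i;U^n)&\ge\textstyle\sum_\ell I(X_{i,\ell};U_\ell|U^{\ell-1}).
\end{aligned}$$

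Use (2) to bound the part $\alpha I(X^n;Y^n)$ of $I(X^n;Y^n)$, and insert these relations. For every $\ell$ and $u^{\ell-1}$, the resulting term is at most the supremum in (3) plus $\epsilon$. Fano's inequality completes the proof. ∎

We turn to the Gaussian MAC.

**Theorem 3.** *For all $N$, $P_i$ and $C_i$ we have $C^\diamond\le R_\circ$, where $R_\circ$ is the unique positive solution of*

$$2\sinh R=\sum_i\sqrt{P_i\left(1-e^{-2\min(C_i,R)}\right)}.\tag{4}$$

**Remark 4.** Dividing (4) by $\sqrt{1-e^{-2R}}$ gives

$$\sqrt{e^{2R}-1}=F(R),\qquad F(R)=\sum_i\sqrt{P_i\min\Big\{1,\frac{1-e^{-2C_i}}{1-e^{-2R}}\Big\}}.\tag{5}$$

The left side increases from $0$ to $\infty$, and $F$ is positive and non-increasing. So the root exists and is unique. If $C_i\le R_\circ$ for all $i$, then

$$R_\circ=\operatorname{arsinh}\Big(\tfrac12\sum_i\sqrt{P_i(1-e^{-2C_i})}\Big).$$

The proof compares each relay signal with an exactly Gaussian vector that is built from the channel output. Related Brownian couplings are used to prove transport inequalities [16].

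Fix a code, and write $S$ for the sum of the relay codewords. Let $B_\tau$ be an independent standard Brownian motion in $\mathbb R^n$, and put

$$U_\tau=\tau S+B_\tau,\qquad\varphi(\tau)=\tfrac1nI(S;U_\tau),\qquad0\le\tau\le1 .$$

We identify $U_1$ with $Y^n$.

**Lemma 1.** *If $\varphi(1)\ge\frac12\log(1+Q)$, then $\varphi(\tau)\ge\frac12\log(1+\tau Q)$ for $0\le\tau\le1$.*

*Proof.* The vector $U_\tau/\sqrt\tau$ has the law of $\sqrt\tau\,Y^n+\sqrt{1-\tau}\,Z'$, where $Z'$ is an independent standard Gaussian vector. By the entropy power inequality [11], $e^{2\varphi(\tau)}\ge\tau(1+Q)+1-\tau$. ∎

**Lemma 2.** *Suppose $\varphi(1)\ge\frac12\log(1+Q)$ with $Q\ge0$, and let $0<s\le1$. Put $\gamma_i=\frac1nI(M_i;U_s)$ and $\Delta=\varphi(s)-\frac12\log(1+sQ)\ge0$. Then*

$$sQ+2\Delta\le\sum_i\sqrt{s(1+sQ)\,P_i\left(1-e^{-2\gamma_i}\right)}.\tag{6}$$

*Proof.* Given $U_\tau$, the path up to time $\tau$ is a Brownian bridge that is independent of the message. So $\hat S_\tau=\mathbb E[S|U_\tau]$ is also the conditional mean given that path.

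The innovations process $\hat B_\tau=U_\tau-\int_0^\tau\hat S_u\,du$ is a continuous martingale in the filtration of $U$, with the quadratic variation of $B$. By Lévy's characterization, it is a standard Brownian motion. Therefore

$$G=\int_0^s\frac{d\hat B_\tau}{1+Q\tau}\sim\mathcal N(0,\sigma^2\mathbf I),\qquad\sigma^2=\frac s{1+sQ}.$$

Moreover, $G$ is a function of the path up to time $s$. Hence $I(X_i^n;G)\le n\gamma_i$.

Put $\rho_i=\mathbb E\langle X_i^n,G\rangle/(n\sigma\sqrt{P_i})$. Estimating $G$ by $\rho_i\sigma X_i^n/\sqrt{P_i}$ leaves a mean square error of at most $n\sigma^2(1-\rho_i^2)$. The maximum entropy bound gives $\gamma_i\ge-\frac12\log(1-\rho_i^2)$. Summing the resulting bounds on $\rho_i$, we obtain

$$\tfrac1n\mathbb E\langle S,G\rangle\le\sigma\sum_i\sqrt{P_i(1-e^{-2\gamma_i})}.\tag{7}$$

On the other hand, $d\hat B_\tau=(S-\hat S_\tau)\,d\tau+dB_\tau$, and the I-MMSE relation [17] states that $\mathbb E\|S-\hat S_\tau\|^2=2n\varphi'(\tau)$. The function $\epsilon(\tau)=\varphi(\tau)-\frac12\log(1+Q\tau)$ vanishes at $0$ and is non-negative by Lemma 1. Integration by parts gives

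$$\frac1n\mathbb E\langle S,G\rangle=\int_0^s\frac{2\varphi'(\tau)}{1+Q\tau}\,d\tau=\frac{sQ+2\Delta}{1+sQ}+\int_0^s\frac{2Q\,\epsilon(\tau)}{(1+Q\tau)^2}\,d\tau\ge\frac{sQ+2\Delta}{1+sQ}.$$

Together with (7), this proves (6). ∎

*Proof of Theorem 3.* Apply Lemma 2 with $s=1$ and $Q=e^{2\varphi(1)}-1$. We have $\gamma_i\le\min(C_i,\varphi(1))$ and $Q/\sqrt{1+Q}=2\sinh\varphi(1)$. Thus the left side of (4) is at most the right side at $R=\varphi(1)$. Remark 4 gives $\varphi(1)\le R_\circ$, and Fano's inequality gives the claim. ∎

## V. The Gaussian MAC

### A. Shared layers

We use one layer for each set of relays that may transmit together.

**Lemma 3.** *Let $0<Q'\le Q$ and $L=\frac12\log\frac{1+Q}{1+Q'}$. Let $A$ be a random non-empty subset of $[N]$ with $t_i=\Pr(i\in A)>0$, and let $c_1,\dots,c_N>0$. The rate $\frac12\log(1+Q)$ is achievable if, for all $i$,*

$$C_i\ge\tfrac12\log(1+Q't_i)+t_iL,\qquad P_i\ge\frac{Q}{1+Q'}\,c_i^2t_i(1+Q't_i)\,\mathbb E\big[c(A)^{-2}\,\big|\,i\in A\big].\tag{8}$$

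*Proof.* Let $p_A>0$ be the probabilities of the possible sets, and put $T=Q'/(1+Q')$. Take $U\sim\mathcal N(0,1+Q')$ and independent standard normal variables $Z_A$. Define

$$V_A=Tp_AU+\sqrt{Tp_A}\,Z_A,\qquad X_i=\sqrt{Q/Q'}\,\sum_{A\ni i}\frac{c_i}{c(A)}V_A .$$

The difference $U-\sum_AV_A$ has variance $(1-T)^2(1+Q')+T=1$. Its covariance with $V_A$ is $(1-T)(1+Q')Tp_A-Tp_A=0$, so it is independent of all layers. Consequently, $S=\sqrt{Q/Q'}\sum_AV_A$ has variance $Q$, and $I(V;Y)=\frac12\log(1+Q)$.

The power of relay $i$ is

$$\frac{Q}{1+Q'}\,c_i^2t_i\Big(Q't_i\,\mathbb E\big[c(A)^{-1}\big|i\in A\big]^2+\mathbb E\big[c(A)^{-2}\big|i\in A\big]\Big),$$

which is at most $P_i$ by Jensen's inequality and (8).

Let $\mathcal B$ be a family of sets with total probability $p$. Then $I(V_{\mathcal B};U)=\frac12\log(1+Q'p)$. Since $U=\sqrt{Q'/Q}\,S$ plus independent unit noise, it follows that $\operatorname{Var}(S|V_{\mathcal B})=Q(1-p)/(1+Q'p)$. Hence

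$$I(V_{\mathcal B};Y)=I(V_{\mathcal B};U)+\psi(p),\qquad\psi(p)=-\tfrac12\log\left(1-p+pe^{-2L}\right).$$

The layers are independent given $U$, so $\Gamma(V_{\mathcal B})=\sum_{A\in\mathcal B}I(V_A;U)-I(V_{\mathcal B};U)$. Therefore

$$D(\mathcal B)=\sum_{A\in\mathcal B}\tfrac12\log(1+Q'p_A)+\psi(p).\tag{9}$$

Concavity of the logarithm gives $\psi(p)\le pL$. Thus $r_A=\frac12\log(1+Q'p_A)+p_AL$ satisfies the first condition in (1). With $J_i=\{A:i\in A\}$, the second condition in (1) is the first condition in (8). ∎

### B. General networks

For a given network, define

$$Q=e^{2R_\circ}-1,\qquad t_i=\min\Big\{1,\frac{e^{2C_i}-1}{Q}\Big\},\qquad c_i=\sqrt{\frac{P_i(1+Q)}{Qt_i(1+Qt_i)}}.\tag{10}$$

Equation (4) is equivalent to $\sum_ic_it_i=1$. One may think of $t_i$ as the fraction of the layers that relay $i$ can receive, and of $c_i$ as the weight that it can give to each. We say that the network has an *exact cover* if there is a random set $A$ with $\Pr(i\in A)=t_i$ for all $i$ and $c(A)=1$ almost surely.

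**Theorem 4.**

*(a) If the network has an exact cover, then $C^\diamond=R_\circ$.*

*(b) Let $\max_it_i\le\theta\le1$, and suppose that $\omega=\theta\max_ic_i<1$. Put*

$$\kappa=1+\frac{3\omega^2}{4(1-\omega)^2},\qquad L=\tfrac12\log\frac{1+Q}{1+\theta Q}.$$

*The rate $\frac12\log(1+Q/\kappa)$ is achievable with powers $P_i$ and link capacities $C_i+t_iL/\theta$. In particular, if $\max_ic_i<1$, the choice $\theta=1$ gives*

$$Q/\kappa\le e^{2C^\diamond}-1\le Q .$$

*Proof.* For (a), apply Lemma 3 with $Q'=Q$. By (10), the conditions (8) read $C_i\ge\min(C_i,R_\circ)$ and $P_i\ge P_i$. The converse is Theorem 3. Part (b) is proved in Appendix B by rounding. ∎

In a large network without a dominant relay, one can choose $\theta$ so that both losses in part (b) are small. This gives our main approximation result, which is proved in Appendix C.

**Corollary 1.** *Fix $0<C_-\le C_+$ and $\Lambda\ge1$. There is a constant $K$ with the following property. Every network with $C_-\le C_i\le C_+$, $P_i/P_j\le\Lambda$ and $1+R_\circ\le N/K$ satisfies*

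$$R_\circ-K\Big(\frac{1+R_\circ}{N}\Big)^{2/3}\le C^\diamond\le R_\circ .$$

*If $R_\circ$ remains bounded, the gap is $O(N^{-2})$.*

**Remark 5.** The constant $K$ does not depend on the overall power level. The gap therefore vanishes for every scaling of the powers that is subexponential in $N$. At low signal-to-noise ratio, the last statement of Theorem 4 also gives $C^\diamond/R_\circ\to1$.

When the links are too small for any sharing, Lemma 2 with $s<1$ gives a second family of exact results. It has $2N$ free parameters. The proof is in Appendix D.

**Theorem 5.** *Let $0<Q'\le Q$, and let $t_1,\dots,t_N>0$ sum to one. Define $L$ and $\psi$ as in Lemma 3 and its proof. Suppose that $P_i=Qt_i(1+Q't_i)/(1+Q')$ and that*

$$C(B)\ge\sum_{i\in B}\tfrac12\log(1+Q't_i)+\psi(t(B))\quad\text{for all }B\subseteq[N],$$

*with equality for $B=[N]$. Then $C^\diamond=\frac12\log(1+Q)$.*

### C. Symmetric networks

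Let $P_i=P$ and $C_i=C$. Fix a rate $R>0$ with $Q=e^{2R}-1\le N^2P$, and let $C^*(R)$ be the infimum of the link capacities for which $R$ is achievable. Define

$$\eta=\frac Q{N^2P},\qquad k=\frac{N\eta}{1+Q(1-\eta)},\qquad C_\circ=\frac12\log\Big(1+\frac{kQ}N\Big).$$

We have $1/k=1/(N\eta)+NP(1-\eta)$, so $k$ increases from $0$ to $N$ as $R$ increases. It is the number of relays that should share each layer.

**Theorem 6.**

*(a) If $N\eta\le1$, then $C^*(R)=R/N$.*

*(b) If $N\eta>1$ and $k\le1$, then $C^*(R)=C_\circ+\frac12d\left(\frac1N\big\|\frac kN\right)$.*

*(c) If $k\ge1$, then*

$$C_\circ\le C^*(R)\le C_\circ+\frac12\min_{j\in[N]}d\Big(\frac jN\Big\|\frac kN\Big)\le C_\circ+\frac1{4N-2}.$$

*In particular, $C^*(R)=C_\circ$ whenever $k$ is an integer.*

The proof is in Appendix E. It uses $N$ layers and gives each relay $j$ cyclically consecutive ones.

**Remark 6.** The value $k=1$ corresponds to $C_U$ in [6], and $k=N$ to full cooperation. Part (a), and part (b) for $C\ge C_L$, are in [6]. The points $k=2,\dots,N-1$ lie in the open regime between these two values. For example, three relays with $P=3/8$ and links of $\frac12\log_23$ bits have $k=2$ and capacity exactly $1$ bit. Gaussian Marton coding without sharing ($j=1$) needs $1/6$ bit more per link to reach this rate.

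**Remark 7.** The cut around one relay gives $R\le C+\frac12\log\big(1+\tilde Q-\tilde Q^2/(N^2P)\big)$, where $\tilde Q\ge Q$ is the received signal power. This implies $C\ge C_\circ$ if $\eta\ge1/2$. It does not if $\eta<1/2$, because the cut then relaxes as $\tilde Q$ grows. Lemma 2 covers both cases.

**Remark 8.** There is also a universal bound on the rate gap. At $R=R_\circ$ we have $t_i=k/N$ and $c_i=1/k$. If $k<1$, the capacity is given by parts (a) and (b). If $k\ge1$, put $k_0=\lfloor k\rfloor$. Let $|A|$ be $k_0$ or $k_0+1$ with mean $k$, and let $A$ be uniform given its size. Then

$$\mathbb E\big[c(A)^{-2}\big|i\in A\big]=k\,\mathbb E\,|A|^{-1}\le1+\frac1{4k_0(k_0+1)}\le\frac98 .$$

Lemma 3 and the power scaling step in Appendix B show that $R_\circ-C^\diamond\le\frac12\log\frac98$. So the capacity of every symmetric network is known to within $0.085$ bit.

## VI. The binary adder channel

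We treat a more general MAC. Each input takes values in $[q]$, and the output $Y=(Y_1,\dots,Y_q)$ counts how many relays send each symbol. This is the channel with intensity information of Chang and Wolf [18]. For $q=2$ it is the binary adder MAC.

**Theorem 7.** *For all $N$ and $q$, the capacity with $C_1=\dots=C_N=C$ is*

$$C^\diamond=\min_{0\le\alpha\le1}\Big\{\alpha N(C-\log q)+\log\sum_{y_1+\dots+y_q=N}\binom N{y_1,\dots,y_q}^{\alpha}\Big\}.\tag{11}$$

**Remark 9.** For $N=q=2$, this recovers the equal-link result of [4]. The converse there rests on a generalization of Mrs. Gerber's lemma. Theorem 2 removes the need for such a lemma.

We use two published facts.

- For $\beta>0$ there is a positive random variable $\Xi$ with $\mathbb E\,\Xi^\ell=(\ell!)^\beta$ for all integers $\ell\ge0$ [19].
- For $0<\alpha<1$, the sum $\sum_\ell\Pr(\Sigma=\ell)^\alpha$, where $\Sigma$ is a sum of independent Bernoulli variables, is jointly concave in their parameters [20, Theorem 1.1].

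The second fact is needed only to evaluate a maximum in the last step.

*Proof.* For a pmf $\pi$ on $[q]$, let $b_\pi$ be the multinomial law with $N$ trials. Summing over the support of $b_\pi$, define

$$Z_\alpha(\pi)=\sum_yb_\pi(y)^\alpha,\qquad m_\pi(y)=b_\pi(y)^\alpha/Z_\alpha(\pi).$$

*Achievability.* Let $f(x)$ be the capacity when $NC=x$. The function $f$ is non-decreasing, concave by time sharing, and satisfies $0\le f(x)\le x$. It therefore has a supporting line at $NC$ whose slope $\alpha$ lies in $[0,1]$.

For any $\pi$, let $Y\sim m_\pi$, and let $X$ be uniform among the input tuples with output $Y$. The total correlation $\Gamma(X)$ is at most the relative entropy of $P_X$ from $\pi^N$, which equals that of $m_\pi$ from $b_\pi$. Hence

$$\Gamma(X)+H(Y)\le x_0:=-\mathbb E\log b_\pi(Y).$$

Theorem 1, with $V_i=X_i$ and the exchangeable choice in Remark 1, gives $f(x_0)\ge H(Y)$. So

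$$f(NC)\ge\alpha NC+f(x_0)-\alpha x_0\ge\alpha NC+\log Z_\alpha(\pi).$$

Taking $\pi$ uniform shows that (11) is achievable.

*Converse.* Fix $0<\alpha<1$ and any $p(x)$. Put $\pi(a)=\mathbb EY_a/N$ and discard the symbols with $\pi(a)=0$.

We first show that $m_\pi$ is a mixture of multinomial laws. Put $\beta=1-\alpha$, let $\Xi_a$ be independent copies of $\Xi$, and let $\Theta$ be the random pmf with $\Theta(a)\propto\pi(a)^\alpha\Xi_a$. Then

$$b_\pi(y)^\alpha=(N!)^{-\beta}\binom N{y}\prod_a(y_a!)^\beta\pi(a)^{\alpha y_a}=(N!)^{-\beta}\,\mathbb E\Big[\Big(\sum_a\pi(a)^\alpha\Xi_a\Big)^Nb_\Theta(y)\Big].$$

By Carathéodory's theorem, $m_\pi=\sum_u\mu(u)b_u$ for a pmf $\mu$ on finitely many pmfs $u$ of full support. In Theorem 2 we choose

$$p(u|y)=\mu(u)b_u(y)/m_\pi(y).$$

All expectations below are taken under $p(x)$ and this channel. Since cross entropy bounds entropy from above,

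$$I(X;Y)\le-\mathbb E\log m_\pi(Y),\qquad I(X;U)=I(Y;U)\le\mathbb E\log\frac{b_U(Y)}{m_\pi(Y)}.$$

Let $\iota$ be an independent uniform index in $[N]$, so that $X_\iota\sim\pi$. Then

$$\sum_iI(X_i;U)\ge N\,I(X_\iota;U)\ge N\,\mathbb E\log\frac{U(X_\iota)}{\pi(X_\iota)}=\mathbb E\log\frac{b_U(Y)}{b_\pi(Y)}.$$

The expression in braces in (3) is therefore at most

$$\mathbb E\log\frac{b_\pi(Y)^\alpha}{m_\pi(Y)}=\log Z_\alpha(\pi).$$

It remains to show that the uniform pmf maximizes $Z_\alpha$. Fix two symbols $a$ and $a'$. Given $Y_a+Y_{a'}$ and the other counts, $Y_a$ is binomial with parameter $\pi(a)/(\pi(a)+\pi(a'))$. By [20] and symmetry, the sum of the $\alpha$-th powers of binomial probabilities is largest at parameter $1/2$. So averaging $\pi(a)$ and $\pi(a')$ does not decrease $Z_\alpha$. Repeatedly averaging the largest and smallest entries converges to the uniform pmf. This proves the upper bound in (11) for $0<\alpha<1$, and the endpoints follow by continuity. ∎

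## VII. Conclusion

Sharing Marton-coded layers among overlapping sets of relays achieves the capacity of Gaussian diamond networks that have an exact cover. It also achieves the capacity of large networks with comparable relays up to a vanishing gap. In both cases the capacity is given by (4). For the binary adder MAC with equal links, Marton's coding is optimal for any number of relays.

We have not determined the Gaussian capacity exactly for all parameters. In particular, the gap in Theorem 6(c) remains for non-integer $k$, and we do not prove that an exact cover is necessary for $C^\diamond=R_\circ$. Adder networks with $N\ge3$ and arbitrary unequal links also remain open.

## Appendix A: Error probability analysis for Section III

Write $P$ for the i.i.d. law of $(V^n,Y^n)$ and $P_Y$ for its output marginal. Let $\ell_B(v_B,y)$ be the density of the law of $(V_B^n,Y^n)$ with respect to $P_Y\times\prod_{j\in B}P_{V_j}^n$. Then $\ell_{[m]}=g_{[m]}\lambda$, and $\log\ell_B$ is a sum of $n$ i.i.d. terms of mean $D(B)$ under $P$.

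For every event $\mathcal E$, averaging over the layer codebooks gives

$$\mathbb E\sum_a\nu(a)\int\mathbf 1_{\mathcal E}(v(a),y)\,\lambda(v(a),y)\,dP_Y(y)=P(\mathcal E).\tag{12}$$

*The output law.* Put

$$\Phi(y)=\sum_a\nu(a)\lambda(v(a),y)=\frac1{\prod_jK_j}\sum_a\ell_{[m]}(v(a),y).$$

For fixed $y$, its mean is one. Let $\mathcal T$ be the event that $\ell_B\le e^{n(D(B)+\delta)}$ for all non-empty $B$. By the law of large numbers, $P(\mathcal T)\to1$. Let $\Phi'$ be the part of the sum for which $(v(a),y)\in\mathcal T$.

Two terms of $\Phi'(y)$ are independent if their tuples differ in every coordinate. Suppose instead that the tuples agree exactly on $B\ne\emptyset$. Given the common codewords, the terms are independent, and each has conditional mean at most $\ell_B\mathbf 1\{\ell_B\le e^{n(D(B)+\delta)}\}$. The mean of their product is therefore at most $e^{n(D(B)+\delta)}$.

Such pairs form a fraction at most $1/\prod_{j\in B}K_j\le e^{-n(D(B)+2\delta)}$ of all pairs. Hence $\operatorname{Var}\Phi'(y)\le2^me^{-n\delta}$, and

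$$\mathbb E\int|\Phi-1|\,dP_Y\le2P(\mathcal T^c)+\left(2^me^{-n\delta}\right)^{1/2}\to0.\tag{13}$$

*The lists.* Under independent codewords, $g_{J_i}$ has mean one. Markov's inequality and (1) give

$$\mathbb E|\mathcal L_i|\le e^{-n(\Gamma(V_{J_i})-\delta)}\prod_{j\in J_i}K_j\le2^me^{n(C_i+(2m+1)\delta)}.$$

Thus, with probability tending to one, $|\mathcal L_i|+1\le e^{n(C_i+(2m+2)\delta)}$ for all $i$.

*Decoding.* Let $\mathcal E$ be the event that the tuple is bad or that $\lambda<e^{n(I-\delta)}$. By the law of large numbers, $P(\mathcal E)\to0$. By (12) and (13), we can fix layer codebooks for which the list bounds hold, $\int|\Phi-1|\,dP_Y\to0$, and the sum in (12) tends to zero. The total weight $\bar\nu=\int\Phi\,dP_Y$ then tends to one.

Consider the ideal system in which bad tuples are also transmitted. It agrees with the actual system outside $\mathcal E$, and $\mathcal E$ has vanishing probability. The ideal output has density $\Phi/\bar\nu$ with respect to $P_Y$, so

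$$\Pr(\Phi(Y^n)>2)\le\frac2{\bar\nu}\int|\Phi-1|\,dP_Y\to0 .$$

If $\Phi(y)\le2$, an independently drawn tuple passes the decoding test with probability at most $2e^{-n(I-\delta)}/\bar\nu$. There are at most $e^{n(I-2\delta)}$ wrong messages, so the union bound shows that the error probability vanishes. ∎

## Appendix B: Proof of Theorem 4(b)

Put $t_i'=t_i/\theta$ and $c_i'=\theta c_i\le\omega$.

*Rounding.* The point $t'$ lies in the polytope $\{x\in[0,1]^N:\sum_ic_i'x_i=1\}$. Each vertex of this polytope has at most one fractional coordinate. Draw a vertex $x$ at random with mean $t'$. Round its fractional coordinate to $1$ with probability equal to its value, and to $0$ otherwise. Let $A$ be the support of the result, so that $\Pr(i\in A)=t_i'$.

Given $x$, the variable $f=c'(A)$ has mean one and variance at most $\omega^2/4$, and $f\ge1-\omega>0$. The identity

$$f^{-2}=1-2(f-1)+(f-1)^2\,\frac{1+2f}{f^2}$$

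gives $\mathbb E[f^{-2}|x]\le\kappa$. If $x_i=1$, conditioning on $i\in A$ changes nothing. If $x_i$ is fractional, then $i\in A$ implies $f\ge1$. In all cases, $\mathbb E[c'(A)^{-2}|i\in A]\le\kappa$.

Apply Lemma 3 with $Q'=\theta Q$, the weights $c_i'$ and this set $A$. The required link capacity is

$$\tfrac12\log(1+Qt_i)+t_iL/\theta\le C_i+t_iL/\theta .$$

By (10), the required power is at most $\kappa P_i\,\theta(1+Q)/(1+\theta Q)\le\kappa P_i$. So $R_\circ$ is achievable with these links and with powers $\kappa P_i$.

*Power scaling.* Take a reliable code of rate close to $R_\circ$ and multiply all relay signals by $\kappa^{-1/2}$. By Fano's inequality and Lemma 1 with $\tau=1/\kappa$, the mutual information per channel use between the message and the new output is at least a number close to $\frac12\log(1+Q/\kappa)$.

Regard the messages of this code as the input letters of a point-to-point memoryless channel. Each letter meets the link constraints and the power constraints $P_i$. An outer code for this channel achieves the stated rate. ∎

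## Appendix C: Proof of Corollary 1

All constants below depend only on $C_-$, $C_+$ and $\Lambda$. By (10), the ratios $c_i/c_j$ are bounded, and each $t_i$ is at least a constant times $1/(1+Q)$. Since $\sum_ic_it_i=1$, we have

$$\max_ic_i=O\big((1+Q)/N\big).\tag{14}$$

For bounded $R_\circ$, Theorem 4(b) with $\theta=1$ now gives the gap $O(N^{-2})$.

For the general statement, put $\delta=((1+R_\circ)/N)^{1/3}$ and $\epsilon=e^{2C_+}\delta^2$. Take $K$ so large that $\epsilon\le\min(1,C_-/2)$. Consider the network with links $C_i-\epsilon$, and mark its parameters with a tilde.

The functions in (5) satisfy $(1-O(\epsilon))F\le\tilde F\le F$. Hence $\tilde R_\circ\le R_\circ$. Since $F$ is non-increasing,

$$\sqrt{\tilde Q}=\tilde F(\tilde R_\circ)\ge(1-O(\epsilon))F(R_\circ)=(1-O(\epsilon))\sqrt Q .$$

Therefore $\tilde R_\circ\ge R_\circ-O(\delta^2)$.

Apply Theorem 4(b) to the reduced network with $\theta=\min\{1,N\delta/\tilde Q\}$. If $\theta=1$, then $L=0$. If $\theta<1$, then $1/N\le\delta^3$ and $L\le R_\circ$ give

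$$\frac{\tilde t_i}\theta\le\frac{e^{2C_+}}{N\delta}\le\epsilon\le1,\qquad\frac{\tilde t_iL}\theta\le\frac{e^{2C_+}R_\circ}{N\delta}\le\epsilon .$$

So $\theta$ is admissible and the original links suffice.

Finally, (14) for the reduced network gives $\omega=O(1/N+\delta)=O(\delta)$. For large $K$ we have $\omega\le1/2$ and $\kappa=1+O(\delta^2)$. Thus

$$C^\diamond\ge\tilde R_\circ-\tfrac12\log\kappa\ge R_\circ-O(\delta^2).\qquad∎$$

## Appendix D: Proof of Theorem 5

For achievability, use the layers of Lemma 3 with $c_i=1$ and $\Pr(A=\{i\})=t_i$. The powers equal $P_i$. By (9), the choice $r_i=C_i$ satisfies (1).

For the converse, put $R=\frac12\log(1+Q)$ and consider a code with $\varphi(1)\ge R$. Lemma 2 with $s=Q'/Q$ gives

$$Q'+2\Delta\le\sum_i\sqrt{Q't_i(1+Q't_i)(1-e^{-2\gamma_i})}.$$

The $i$-th summand is concave in $\gamma_i$. At $\gamma_i^*=\frac12\log(1+Q't_i)$ it has value $Q't_i$ and slope one. Bounding it by its tangent yields $\sum_i\gamma_i\ge\sum_i\gamma_i^*+2\Delta$.

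Now use (2) with $U=U_s$, and recall that $\varphi(s)=R-L+\Delta$:

$$\sum_iC_i\ge\sum_i\gamma_i+\varphi(1)-\varphi(s)\ge\sum_i\gamma_i^*+L+\Delta+\varphi(1)-R .$$

Since $\psi(1)=L$, the left side equals $\sum_i\gamma_i^*+L$ by assumption. Hence $\varphi(1)\le R$ for every code, and Fano's inequality gives $C^\diamond\le R$. ∎

## Appendix E: Proof of Theorem 6

*The scheme.* We show that for every $j\in[N]$, the rate $R$ is achievable with

$$C=C_\circ+\tfrac12d(u\|w),\qquad u=j/N,\quad w=k/N.\tag{15}$$

For $j=N$, send the whole message to every relay. This requires

$$C=R=C_\circ+\tfrac12\log(N\eta/k)\le C_\circ+\tfrac12d(1\|w).$$

For $j<N$ and $k=N$, the right side of (15) is infinite. So assume $j,k<N$, and put

$$T=\frac Q{1+Q},\qquad x=\frac{w(1-u)}{u(1-w)}.$$

Let $V_\ell=S/N+E_\ell$ for $\ell\in[N]$. Here $S\sim\mathcal N(0,Q)$, and $E$ is an independent centered Gaussian vector with covariance $\frac T{Nx}\left(\mathbf I-\frac1N\mathbf 1\mathbf 1^{\mathsf T}\right)$. Let $J_i=\{i,\dots,i+j-1\}$ modulo $N$, and let $X_i=\frac1j\sum_{\ell\in J_i}V_\ell$.

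The inputs sum to $S$. The definition of $k$ gives $T(1-w)/w=Q(1-\eta)/\eta$, and therefore

$$\mathbb EX_i^2=\frac Q{N^2}+\frac{T(1-w)}{N^2w}=P .$$

Differences of layers within $J_i$ are independent of $(X_i,Y)$. Hence

$$I(V_{J_i};Y)=I(X_i;Y)=-\tfrac12\log(1-\eta T)=C_\circ .$$

The covariance of $V$ given $Y$ is proportional to $\mathbf I+\frac{x-1}N\mathbf 1\mathbf 1^{\mathsf T}$. So

$$D(B)=|B|\,I(V_1;Y)+\frac{|B|}2\log\Big(1+\frac{x-1}N\Big)-\frac12\log\Big(1+\frac{|B|(x-1)}N\Big).$$

With $r_\ell=D([N])/N$ as in Remark 1, the link rate in (1) is

$$I(V_{J_i};Y)+uD([N])-D(J_i)=C_\circ+\tfrac12\log(1-u+ux)-\tfrac u2\log x .$$

Since $1-u+ux=(1-u)/(1-w)$, this equals (15).

*Part (a).* Use independent Gaussian inputs of power $Q/N\le P$ in Theorem 1, with $r_i=R/N$. The converse is the cut $R\le NC$.

*Part (b).* In Theorem 5 with $t_i=1/N$, the power condition reads $N\eta=(1+Q')/(1+Q'/N)$. As $Q'$ ranges over $(0,Q]$, this covers exactly the cases with $N\eta>1$ and $k\le1$.

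The inputs in Theorem 5 are then exchangeable and Gaussian, with variance $P$ and with a sum of variance $Q$. They have the same law as in the scheme above with $j=1$. So at the link capacity (15) with $j=1$, the capacity is exactly $R$. The same holds at slightly smaller rates, and (15) is continuous in $R$. Hence no smaller link capacity achieves $R$.

*Part (c).* If $R$ is achievable, Theorem 3 gives $QT\le N^2P(1-e^{-2C})$. This is equivalent to $C\ge C_\circ$. The first upper bound is (15).

For the last bound, let $j$ be an integer nearest to $k$. If $k=N$ there is nothing to prove. Otherwise,

$$d(u\|w)\le\frac{(u-w)^2}{w(1-w)}=\frac{(j-k)^2}{k(N-k)}.$$

If $1\le k\le N-\frac12$, then $(j-k)^2\le\frac14$ and $k(N-k)\ge(2N-1)/4$. If $k>N-\frac12$, then $j=N$ and the right side is $(N-k)/k$. In both cases, $d(u\|w)\le1/(2N-1)$. ∎
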